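\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title[$1$-almost greedy bases by exchange]{An exchange proof of the
characterization of $1$-almost greedy bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac and Ansorena proved that the $1$-almost greedy bases of Banach spaces
are exactly those with Property~(A). Their proof and its later simplification
pass through quasi-greediness and a bound for multipliers or truncations. We
give a short proof that needs neither. Any competing set of indices can be
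turned into the greedy set by exchanging one index at a time, and one use of
the triangle inequality shows that no exchange increases the error. The
argument adapts an idea of Dilworth and Khurana. It applies to real and complex
scalars and to general biorthogonal systems.
\end{abstract}

\maketitle

\section{Introduction and background}

\noindent Let $\BB=(\ee_n)_{n=1}^\infty$ be a semi-normalized Schauder basis of
a real or complex Banach space $\XX$, with coordinate functionals
$(\ee_n^*)_{n=1}^\infty$. For $x\in\XX$ and a finite set $A\subset\NN$, put
\[
P_A(x)=\sum_{n\in A}\ee_n^*(x)\ee_n,
\qquad
\Vert x\Vert_\infty=\sup_n|\ee_n^*(x)|.
\]
A finite set $G\subset\NN$ is a \emph{greedy set} of $x$ if
\[
|\ee_n^*(x)|\le|\ee_k^*(x)|\qquad\text{for all } k\in G \text{ and } n\notin G.
\]
The \emph{$m$-th natural greedy approximation} to $x$ is $\GG_m(x)=P_G(x)$,
where $G$ is the greedy set of cardinality $m$ obtained by breaking ties in
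favor of smaller indices.

Following Konyagin and Temlyakov \cite{KT}, $\BB$ is called
\emph{$C$-greedy} if $\Vert x-\GG_m(x)\Vert\le C\Vert x-y\Vert$ for all $x$,
all $m$, and all linear combinations $y$ of $m$ basis vectors. Dilworth,
Kalton, Kutzarova and Temlyakov \cite{DKKT} allowed only projections of $x$ as
competitors: $\BB$ is \emph{$C$-almost greedy} if
\[
\Vert x-\GG_m(x)\Vert\le C\Vert x-P_A(x)\Vert,
\qquad x\in\XX,\quad m\in\NN,\quad |A|=m.
\]
Finally, $\BB$ is \emph{$K$-suppression quasi-greedy} if
$\Vert x-\GG_m(x)\Vert\le K\Vert x\Vert$ for all $x$ and $m$.

When these constants equal $1$, a symmetry condition comes into play. The
basis has \emph{Property~(A)} if
\begin{equation}\label{eq:A}
\Big\Vert z+t\sum_{n\in A}\varepsilon_n\ee_n\Big\Vert
=\Big\Vert z+t\sum_{n\in B}\theta_n\ee_n\Big\Vert
\end{equation}
whenever $A$ and $B$ are disjoint finite sets of the same cardinality, the
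coefficients of $z\in\XX$ vanish on $A\cup B$, $t\ge\Vert z\Vert_\infty$, and
$|\varepsilon_n|=|\theta_n|=1$. This is the formulation used in \cite{AA}. The
property originates in the following theorem of Albiac and Wojtaszczyk.

\begin{theorem}[\cite{AW}*{Theorem 3.4}]
A basis is $1$-greedy if and only if it has Property~(A) and
$\Vert x-P_A(x)\Vert\le\Vert x\Vert$ for all $x\in\XX$ and all finite sets $A$.
\end{theorem}

Albiac and Ansorena \cite{AA} discovered that Property~(A) alone characterizes
$1$-almost greedy bases. They first show that Property~(A) makes the basis
$1$-suppression quasi-greedy, and then apply a general estimate for the almost
greedy constant. That estimate rests on a theorem about monotone multipliers
and on a strengthened form of \eqref{eq:A}.

The shortest earlier proof that we know of is the case $\phi(m)=m$ of a recent
theorem of Berasategui and Chu \cite{BC}*{Theorem 1.12}. It follows the same
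plan. An induction gives suppression quasi-greediness, a convexity argument
over the signs on a finite set strengthens \eqref{eq:A}, and the truncation
lemma of Bern\'a, Blasco and Garrig\'os \cite{BBG}*{Lemma 2.5} replaces the
multiplier theorem.

The proof below bypasses these intermediate results. It consists of one
inequality on a line segment and one finite induction. Its ingredients have
precedents, the closest being the characterization of $1$-partially greedy
bases by Dilworth and Khurana \cite{DK}*{Lemma 3.1 and Theorem 3.2}. They
consider competing sets that lie entirely to the left of the greedy set. For
these, they obtain a one-term estimate by convexity and iterate it together
with the bound $\Vert x-\GG_1(x)\Vert\le\Vert x\Vert$. The one-term estimate
under Property~(A) also appears in work of Bern\'a and Gonz\'alez on $1$-greedy
bases \cite{BG}*{Corollary 2.6}. What we add is the observation that, with the
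right choice of indices, this estimate can be iterated starting from an
\emph{arbitrary} competing set, and that it then yields the theorem of
\cite{AA} with no quasi-greedy bound at all. None of the results quoted above
is used in the proof.

\begin{theorem}[Main Theorem; \cite{AA}*{Theorem 1.5}]\label{thm:main}
For a basis $\BB$ of a real or complex Banach space, being $1$-almost greedy is
equivalent to having Property~(A).
\end{theorem}

\section{Proof of the Main Theorem}

\noindent We begin with the effect of a single exchange.

\begin{lemma}\label{lem:exchange}
Let $\BB$ have Property~(A), let $x\in\XX$, and write $a_n=\ee_n^*(x)$. Let $A$
be a finite set, $j\in A$ and $k\notin A$. Assume that $|a_n|\le|a_k|$ for
$n=j$ and for every $n\notin A$. Then the set
$A'=(A\setminus\{j\})\cup\{k\}$ satisfies
\[
\Vert x-P_{A'}(x)\Vert\le\Vert x-P_A(x)\Vert.
\]
\end{lemma}

\begin{proof}
Put $z=x-P_{A\cup\{k\}}(x)$, so that
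\[
x-P_{A'}(x)=z+a_j\ee_j,\qquad x-P_A(x)=z+a_k\ee_k.
\]
Write $a_j=rb$ with $0\le r\le1$ and $|b|=|a_k|$. The coefficients of $z$
vanish at $j$ and $k$, and $\Vert z\Vert_\infty\le|a_k|$. So \eqref{eq:A} gives
$\Vert z\pm b\ee_j\Vert=\Vert z+a_k\ee_k\Vert$, whence
\[
\Vert z+a_j\ee_j\Vert
\le\frac{1+r}{2}\Vert z+b\ee_j\Vert+\frac{1-r}{2}\Vert z-b\ee_j\Vert
=\Vert z+a_k\ee_k\Vert.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\BB$ has Property~(A). Fix $x\in\XX$, with coefficients $(a_n)$,
and any greedy set $G$ of $x$. We prove by induction on $|G\setminus A|$ that
\begin{equation}\label{eq:goal}
\Vert x-P_G(x)\Vert\le\Vert x-P_A(x)\Vert\qquad\text{whenever } |A|=|G|.
\end{equation}
If $G\setminus A$ is empty, then $A=G$. Otherwise, take any
$j\in A\setminus G$, and take $k\in G\setminus A$ with $|a_k|$ largest. Then
$|a_n|\le|a_k|$ for $n\in G\setminus A$ by the choice of $k$, and for
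$n\notin G$ because $G$ is greedy. Thus Lemma~\ref{lem:exchange} applies. Since
$|A'|=|G|$ and $|G\setminus A'|<|G\setminus A|$, the induction hypothesis and
the lemma give
\[
\Vert x-P_G(x)\Vert\le\Vert x-P_{A'}(x)\Vert\le\Vert x-P_A(x)\Vert.
\]

For the converse we use the standard argument (cf.\ \cites{AA,DK}). Suppose
that $\BB$ is $1$-almost greedy. Write the two vectors in \eqref{eq:A} as $z+u$
and $z+v$, respectively. We may assume that $t>0$ and $m=|A|=|B|\ge1$. For
$s>1$, the vector $w=z+su+v$ has coefficients of modulus $st$ on $A$ and of
modulus at most $t$ elsewhere. Hence $\GG_m(w)=su$, and
\[
\Vert z+v\Vert=\Vert w-\GG_m(w)\Vert\le\Vert w-P_B(w)\Vert=\Vert z+su\Vert.
\]
Letting $s\to1$ gives $\Vert z+v\Vert\le\Vert z+u\Vert$. The reverse inequality
follows by symmetry.
\end{proof}

The same proof covers the other usual formulations of the theorem.

\begin{corollary}\label{cor:forms}
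Each of the following conditions is equivalent to Property~(A).
\begin{enumerate}
\item[(i)] Identity \eqref{eq:A} holds when $|A|=|B|=1$.
\item[(ii)] $\Vert x-P_G(x)\Vert\le\Vert x-P_A(x)\Vert$ for all $x\in\XX$, all
greedy sets $G$ of $x$, and all sets $A$ with $|A|\le|G|$.
\item[(iii)] $\Vert x-\GG_1(x)\Vert\le\Vert x-\ee_j^*(x)\ee_j\Vert$ for all
$x\in\XX$ and $j\in\NN$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:exchange} uses only (i), so (i) implies \eqref{eq:goal}. If
$d=|G|-|A|>0$, apply \eqref{eq:goal} to $A\cup\{N+1,\dots,N+d\}$ and let
$N\to\infty$. Since $\ee_n^*(x)\ee_n\to0$, we obtain (ii). Clearly (ii) implies
(iii), and the second half of the preceding proof, with $m=1$, shows that (iii)
implies (i). Finally, Property~(A) contains (i), while (ii) implies
Property~(A) by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The case $A=\emptyset$ of (ii) shows that a basis with Property~(A) is
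$1$-suppression quasi-greedy. This fact is a step in the proofs of \cite{AA}
and \cite{BC}; here it is a consequence of the theorem. The shortcut is
specific to the constant $1$. If \eqref{eq:A} holds only up to a factor $C$,
each exchange may cost that factor, and we get the bound $C^m$. The estimate in
\cite{AA}*{Proposition 2.1} is uniform in $m$, but it assumes quasi-greediness.
\end{remark}

\begin{remark}
The one use of the triangle inequality in Lemma~\ref{lem:exchange} cannot be
avoided. For $x\in c_0\setminus\{0\}$, let $\alpha\ge\beta$ be the first two
terms of the non-increasing rearrangement of the moduli of its coordinates.
Set $\Vert x\Vert=\alpha+4\beta^2/\alpha$ and $\Vert 0\Vert=0$. This gauge is
homogeneous and lies between $\Vert x\Vert_\infty$ and $5\Vert x\Vert_\infty$,
so it is a quasi-norm. It is invariant under permutations and changes of sign,
so the unit vector basis satisfies \eqref{eq:A}. However, for
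$x=2\ee_1+\ee_2+\ee_3$,
\[
\Vert x-\GG_1(x)\Vert=5>4=\Vert x-P_{\{2\}}(x)\Vert.
\]
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} never expands a vector in a series. It
therefore holds word for word in the wider setting of \cite{AA}, namely for
biorthogonal systems $(\ee_n,\ee_n^*)_{n=1}^\infty$ such that $(\ee_n)$ has
dense linear span and both $(\ee_n)$ and $(\ee_n^*)$ are bounded. For such
systems $\ee_n^*(x)\to0$ for every $x$, so greedy sets of every cardinality
exist and Corollary~\ref{cor:forms} also remains valid.

It makes no difference if \eqref{eq:A} is required only for $z$ in the linear
span of $(\ee_n)$. Indeed, given arbitrary data in \eqref{eq:A} with $t>0$,
choose $z_i\to z$ in that span. After subtracting $P_{A\cup B}(z_i)$, which
tends to $0$, we may assume that the coefficients of $z_i$ vanish on $A\cup B$.
As $\Vert z_i\Vert_\infty\to\Vert z\Vert_\infty\le t$, the vectors
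$tz_i/\max\{t,\Vert z_i\Vert_\infty\}$ are admissible in \eqref{eq:A} and
converge to $z$. The identity passes to the limit.
\end{remark}

\end{document}
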